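# An Asymptotically Sharp Rank-One Threshold for Robust MISO Downlink Transmit Optimization: Removing the Number of Users via a Power Balance Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers transmit power minimization in the multiuser multi-input single-output (MISO) downlink, under worst-case rate constraints and spherically bounded channel errors. Let $K$ be the number of users, $\gamma_k$ the signal-to-interference-and-noise ratio (SINR) target of user $k$, and $R_k$ the ratio of that user's zero-forcing channel amplitude to its error radius. Ma, Pan, So and Chang proved that the optimal covariances have rank one if $R_k^2>1+K+(K-1/K)\gamma_k$ for all $k$. We show that $R_k\ge\gamma_k+2$ suffices, however large $K$ is, and that this condition also implies feasibility. For large targets the constant $2$ can be replaced by any number above $1$, and by no number below $1$. We further show that the optimal threshold on $R_k^2$, for at most $K$ users with targets at most $\gamma$, is $\gamma(\min\{K,\gamma\}+O(1))$ whenever $K\ge4$ and $\gamma>1$.

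## 1 Introduction

A multi-antenna base station can serve several users at once by linear precoding. With perfect channel state information (CSI), minimum power under rate constraints is attained with one beam per user [1]. When the channels are known only up to bounded errors, the best transmit covariances can still be computed by a semidefinite program (SDP) [2]. They can be realized by single-stream beamforming only if they have rank one. This is nearly always observed in simulations, and several works have sought to explain it [3]–[6].

### 1.1 Focus of this Paper and Contribution

Our starting point is the theorem of Ma, Pan, So and Chang [6], which gives a rank-one condition that can be checked directly from the problem data. To our knowledge it is the best published condition of this kind. It requires the channel-to-uncertainty power ratio to grow linearly with the number of users. It therefore says nothing about a large system whose CSI quality is fixed.

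We prove a condition that does not involve the number of users. We also give two families of counterexamples. The first shows that the new condition is optimal up to an additive term that is at most one and vanishes for large targets. The second shows that, when the largest target exceeds the number of users, the bound of [6] is asymptotically optimal as a common threshold for all users. Together, these results determine the threshold to leading order in both parameters.

### 1.2 Organization and Notations

Section 2 reviews the problem, and Section 3 states the results. Sections 4 and 5 prove the sufficient condition and the lower bounds, respectively. Section 6 concludes.

We write $\|\cdot\|$ for the Euclidean norm, $X\succeq0$ for positive semidefiniteness, $(a)_+=\max\{a,0\}$, and $\mathrm e$ for Euler's number.

## 2 Background Review

### 2.1 System Model

A base station with $N$ antennas serves $K$ single-antenna users, with transmit covariances $\mathcal W=(W_1,\dots,W_K)$. If user $k$ has channel $h\in\mathbb C^N$ and noise power $\sigma_k^2>0$, its rate is

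$$
\log_2\Big(1+\frac{h^HW_kh}{\sum_{j\ne k}h^HW_jh+\sigma_k^2}\Big).
$$

The base station knows only that $\|h-\bar h_k\|\le\varepsilon_k$, where $\bar h_k$ is the presumed channel and $\varepsilon_k>0$.

### 2.2 The Robust Rate-Constrained Problem

Given rate targets $r_k>0$, put

$$
\gamma_k=2^{r_k}-1,\qquad \theta_k=\frac{\gamma_k}{1+\gamma_k},\qquad T=\sum_jW_j,\qquad
Q_k=\frac{W_k}{\gamma_k}-\sum_{j\ne k}W_j=\frac{W_k}{\theta_k}-T .
$$

The robust problem is

$$
\begin{aligned}
\min_{W_1,\dots,W_K\succeq0}\ &\operatorname{Tr}T\\
\text{s.t. }\ &h^HQ_kh\ge\sigma_k^2\ \text{ whenever }\|h-\bar h_k\|\le\varepsilon_k,\quad k=1,\dots,K.
\end{aligned}\tag{1}
$$

Its sublevel sets are compact, so it has an optimal solution whenever it is feasible. We say that $\mathcal W$ has rank one if every $W_k$ does.

### 2.3 Problem Statement and Known Results

Song et al. [3] proved that optimal solutions have rank one if $\varepsilon_k^2<\gamma_k\sigma_k^2/v^\star$ for all $k$, where $v^\star$ is the optimal value. Chang, Ma and Chi [4] obtained a rank-one result by assuming that an associated fixed-channel problem has a unique solution; see also [5]. These hypotheses are not explicit in the data.

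Let $\bar\Pi_k$ be the orthogonal projector onto $\{\bar h_j:j\ne k\}^\perp$, and define

$$
R_k=\frac{\|\bar\Pi_k\bar h_k\|}{\varepsilon_k}.
$$

**Fact 1** ([6, Theorem 1]). *If Problem (1) is feasible and*

$$
R_k^2>1+K+\Big(K-\frac1K\Big)\gamma_k,\qquad k=1,\dots,K,\tag{2}
$$

*then every optimal solution has rank one.*

The refinement in [6, Remark 1] assumes $R_k\ge K+1$, so it also requires the errors to shrink as $K$ grows.

**Question.** *Is the dependence on $K$ necessary? What is the smallest lower bound on the $R_k$ that guarantees a rank-one solution?*

## 3 Main Result

**Theorem 1.** *If $R_k>\gamma_k+1$ for all $k$, then Problem (1) is feasible and has a unique optimal solution. This solution has rank one if either*

$$
R_k\ge\gamma_k+2,\qquad k=1,\dots,K,\tag{3}
$$

*or, for some $\delta\in(0,1]$,*

$$
R_k\ge\max\big\{\gamma_k+1+\delta,\ 3\,\mathrm e^{1/(2\delta)}\big\},\qquad k=1,\dots,K.\tag{4}
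$$

In terms of rates, (3) reads $\varepsilon_k\le\|\bar\Pi_k\bar h_k\|/(2^{r_k}+1)$. It is less restrictive than (2) whenever all $\gamma_k\le K-4$. For example, with 32 users at 1 bit/s/Hz each, (2) requires $R_k^2$ to be about $65$, while (3) requires $9$.

The next theorem shows that little more is possible.

**Theorem 2.**

*(a) Let $\gamma>0$ and $R<\max\{\gamma+1,\sqrt2\}$. There is a feasible instance with $\gamma_k=\gamma$ and $R_k>R$ for all $k$ that has no rank-one optimal solution.*

*(b) Let $m\ge1$ be an integer, $\gamma>m$, and $R<(\gamma+1)\sqrt{m/\gamma}$. There is a feasible instance with $N=K=m+3$, and with $\gamma_k\le\gamma$ and $R_k>R$ for all $k$, that has no rank-one feasible point.*

Let $R^\star(K,\gamma)$ be the infimum of those $R$ for which every feasible instance with at most $K$ users, all $\gamma_k\le\gamma$, and all $R_k\ge R$ has a rank-one optimal solution. Put $R^\star(\infty,\gamma)=\sup_KR^\star(K,\gamma)$.

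**Corollary 1.** *For every $\gamma>0$ we have $\gamma+1\le R^\star(\infty,\gamma)\le\gamma+2$. For $\gamma\ge5$,*

$$
\gamma+1\le R^\star(\infty,\gamma)\le\gamma+1+\frac1{2\ln(\gamma/3)}.\tag{5}
$$

*For $K\ge4$, $\gamma>1$ and $M=\min\{K,\gamma\}$,*

$$
\gamma\max\{1,M-3\}\le R^\star(K,\gamma)^2\le\gamma(M+8).\tag{6}
$$

We also obtain a counterpart of [6, Proposition 1] for random channels.

**Proposition 1.** *Let $N\ge K$, and let $\bar h_k\sim\mathcal{CN}(0,\rho_kI)$ be independent. Put $\mathsf{CUR}_k=\rho_kN/\varepsilon_k^2$, and suppose that*

$$
b_k:=\frac{N}{N-K+1}\cdot\frac{(\gamma_k+2)^2}{\mathsf{CUR}_k}<1\quad\text{for all }k.
$$

*Then (3) holds with probability at least $1-\sum_k(b_k\mathrm e^{1-b_k})^{N-K+1}$.*

Thus, for bounded rates and a fixed load $K/N<1$, a sufficiently large constant channel-to-uncertainty ratio gives a rank-one solution with probability tending to one exponentially in $N$. In the same setting, Markov's inequality shows that the probability of (2) tends to zero. Corollary 1 and Proposition 1 are proved in Appendices B and C.

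**Remark 1.** The condition $R_k>\gamma_k+1$ does not by itself imply rank one: take $\gamma<\sqrt2-1$ in Theorem 2(a). We do not know whether it suffices when all targets are large.

## 4 Proof of Theorem 1

The first part of the proof derives a matrix identity from the optimality conditions and converts it into scalar inequalities. The second part solves these inequalities.

### 4.1 Preliminaries

We use the Karush–Kuhn–Tucker conditions of the SDP form of (1), as in [3], [4], with the dual variables parametrized as in [6]. For $\mu_k>0$, $h_k,e_k\in\mathbb C^N$ and $\Xi_k\succeq0$, write

$$
Y_k=\mu_k(h_kh_k^H+\Xi_k),\qquad S=I+\sum_kY_k .
$$

**Fact 2.** *Suppose that $W_k\succeq0$ and $t_k>0$ satisfy, for all $k$,*

$$
\theta_kS-Y_k\succeq0,\qquad(\theta_kS-Y_k)W_k=0,\tag{7a}
$$

$$
Q_k+t_kI\succeq0,\qquad Q_kh_k=t_ke_k,\qquad(Q_k+t_kI)\Xi_k=0,\tag{7b}
$$

$$
\bar h_k=h_k+e_k,\qquad\varepsilon_k^2=\|e_k\|^2+\operatorname{Tr}\Xi_k,\qquad\mu_k\sigma_k^2=\operatorname{Tr}(Y_kQ_k).\tag{7c}
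$$

*Then $\mathcal W$ is optimal for (1). Conversely, if (1) is feasible, there is a single choice of $(\mu_k,h_k,e_k,\Xi_k)_k$ such that every optimal $\mathcal W$ satisfies (7) for some $t_1,\dots,t_K>0$.*

A proof is included in Appendix A. The next criterion is essentially due to Song et al. [3]; see [6, Fact 3].

**Fact 3.** *If (7) holds and $\mu_k\operatorname{Tr}\Xi_k<\gamma_k$, then $W_k$ has rank one.*

*Proof.* Feasibility gives $W_k\ne0$. If its rank were at least two, its range would contain a unit vector $w\perp h_k$. By (7a),

$$
\mu_k\operatorname{Tr}\Xi_k\ge w^HY_kw=\gamma_k\,w^H(S-Y_k)w\ge\gamma_k,
$$

a contradiction. ∎

### 4.2 Proof of Theorem 1: Part One

**Proposition 2** (Power balance). *Under (7),*

$$
T=\sum_jY_jQ_j,\qquad\text{and}\qquad T+\sum_jt_jY_j=\sum_jt_j\mu_jh_j\bar h_j^H.\tag{8}
$$

*Moreover, every feasible instance of (1) has exactly one optimal solution.*

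*Proof.* By (7a), $Y_jW_j/\theta_j=SW_j$. Hence

$$
Y_jQ_j=SW_j-Y_jT.\tag{9}
$$

Summing over $j$ gives $\sum_jY_jQ_j=ST-(S-I)T=T$. Next, (7b) and (7c) give

$$
Y_jQ_j=t_j(\mu_jh_j\bar h_j^H-Y_j),\tag{10}
$$

and the second identity in (8) follows.

For uniqueness, fix the dual variables supplied by Fact 2. The left side of (10) has trace $\mu_j\sigma_j^2\ne0$, so (10) determines $t_j$, and hence $Y_jQ_j$. Then (8) determines $T$. Finally, (9) determines $W_j$, because $S$ is invertible. ∎

For the rest of this section assume $R_k>1+\gamma_k$ for all $k$. Dividing $\bar h_k$, $\varepsilon_k$ and $\sigma_k$ by a common positive number does not change (1). We may therefore assume $\|\bar\Pi_k\bar h_k\|=1$, so that $\varepsilon_k=1/R_k$.

As in [6], we test the dual constraints on the zero-forcing directions $u_k=\bar\Pi_k\bar h_k$. These are unit vectors with $u_k^H\bar h_k=1$ and $u_k^H\bar h_j=0$ for $j\ne k$. For a solution of (7), define

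$$
x_k=u_k^He_k,\qquad D_k=(1-x_k)\big(1-(1+\gamma_k)x_k\big),\qquad s_k=\frac{\mu_kD_k}{\gamma_k},\qquad\lambda=\lambda_{\max}(T).
$$

**Proposition 3.** *Each $x_k$ is real and lies in $[0,\varepsilon_k]$. Furthermore,*

$$
s_k\le1+\sum_j\Big(1-\frac{t_j}{t_k}\Big)_+\mu_j\varepsilon_j^2\quad\text{for all }k,\tag{11}
$$

$$
\sum_j\theta_j\Big(1-\frac{t_j}{\lambda}\Big)_+\le1.\tag{12}
$$

*Proof.* Put $y_{kj}=u_k^HY_ju_k\ge0$. Since $u_k^Hh_k=1-x_k$, we have $y_{kk}\ge\mu_k|1-x_k|^2$. For $j\ne k$ we have $u_k^Hh_j=-u_k^He_j$, so $y_{kj}\le\mu_j\varepsilon_j^2$. Evaluating the second identity in (8) at $u_k$ gives

$$
u_k^HTu_k+\sum_jt_jy_{kj}=t_k\mu_k(1-x_k).\tag{13}
$$

Thus $x_k$ is real and $1-x_k\ge(1-x_k)^2$, which gives $x_k\ge0$. Also $x_k\le\|e_k\|\le\varepsilon_k$.

From (7a) and (13), respectively,

$$
\frac{\mu_k(1-x_k)^2}{\theta_k}\le1+\sum_jy_{kj},\qquad\mu_k(1-x_k)\ge\sum_j\frac{t_j}{t_k}y_{kj}.
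$$

The difference of the two left sides is $s_k$. Therefore $s_k\le1+\sum_j(1-t_j/t_k)y_{kj}$. The term $j=k$ vanishes, and (11) follows.

Finally, let $v$ be a unit eigenvector of $T$ for $\lambda$. Since $W_j/\theta_j-T+t_jI\succeq0$ and $W_j\succeq0$, we have $v^HW_jv\ge\theta_j(\lambda-t_j)_+$. Summing over $j$ and dividing by $\lambda$ proves (12). ∎

### 4.3 Discussion: Why the Number of Users Disappears

The analysis in [6] allows each of the other $K-1$ users to contribute its largest possible leakage. In (11), the balance identity has removed every user with $t_j\ge t_k$ and discounted the remaining ones.

Higher rank requires $\Xi_k\ne0$, which can occur only when $t_k\le\lambda$. For such a user, (12) says that the discounts, weighted by $\theta_j$, add up to at most one. This bound takes the place of the factor $K-1$.

### 4.4 Proof of Theorem 1: Part Two

Choose $C>0$ such that

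$$
C(R_k-1)(R_k-1-\gamma_k)\ge1+\gamma_k\quad\text{for all }k.\tag{14}
$$

Suppose for now that (1) is feasible, and label the users so that $t_1\le\dots\le t_K$. Since $x_k\le\varepsilon_k$,

$$
D_k\ge\varepsilon_k^2(R_k-1)(R_k-1-\gamma_k)>0,\qquad\text{and hence}\qquad\mu_k\varepsilon_k^2\le C\theta_ks_k.\tag{15}
$$

We will use the discrete Grönwall inequality, which follows by induction: if $c_j\ge0$ and $s_k\le1+\sum_{j<k}c_js_j$ for $k\le k_0$, then $s_k\le\prod_{j<k}(1+c_j)$ for $k\le k_0$.

*Step 1: Feasibility.* By (11) and (15), $s_k\le(1+C)^{K-1}$ for every $k$. Taking traces in (8) then bounds the optimal value:

$$
\operatorname{Tr}T=\sum_k\mu_k\sigma_k^2\le C(1+C)^{K-1}\sum_k\frac{\sigma_k^2}{\varepsilon_k^2}.\tag{16}
$$

Now drop the feasibility assumption. Let $J$ be the set of $\tau\in(0,1]$ for which the problem with targets $\tau\gamma_k$ is feasible. Condition (14) persists when the targets are lowered, so (16) holds for every $\tau\in J$. By compactness, $J$ is closed in $(0,1]$.

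The set $J$ is also open in $(0,1]$, because doubling a feasible $\mathcal W$ gives uniform slack in every constraint. It contains all small $\tau$: no uncertainty ball contains $0$, so we may take $W_k=pI$ with $p$ large. Hence $J=(0,1]$ and (1) is feasible. Uniqueness follows from Proposition 2.

*Step 2: A bound independent of $K$.* If $t_k>\lambda$, then $Q_k+t_kI\succeq t_kI-T$ is positive definite. Thus $\Xi_k=0$, and $W_k$ has rank one by Fact 3.

If $t_k\le\lambda$, then (11) and (15) give

$$
s_k\le1+\sum_{j<k}C\theta_j\Big(1-\frac{t_j}\lambda\Big)s_j .
$$

Grönwall's inequality and (12) yield $s_k\le\mathrm e^C$. Since $\operatorname{Tr}\Xi_k\le\varepsilon_k^2-x_k^2$,

$$
\frac{\mu_k\operatorname{Tr}\Xi_k}{\gamma_k}\le\mathrm e^C\,\frac{\varepsilon_k^2-x_k^2}{D_k}.\tag{17}
$$

By Fact 3, it remains to show that the right side is less than one. We drop the index $k$ and write $x=\varepsilon y$ with $0\le y\le1$.

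*Step 3: Condition (3).* Here (14) holds with $C=1$. We also have $\varepsilon\le1/2$ and $(1+\gamma)\varepsilon\le1-\varepsilon$. Consequently,

$$
\begin{aligned}
D&\ge(1-\varepsilon y)\big(1-(1-\varepsilon)y\big)=1-y+\varepsilon(1-\varepsilon)y^2\\
&\ge\varepsilon^2\big(4(1-y)+y^2\big)=\varepsilon^2\big(3(1-y^2)+(1-2y)^2\big)\ge3(\varepsilon^2-x^2).
\end{aligned}
$$

The right side of (17) is at most $\mathrm e/3<1$.

*Step 4: Condition (4).* The bound $R\ge3\mathrm e^{1/(2\delta)}$ implies $R\ge4$ and $\delta(R-1)\ge1$. Thus (14) holds with $C=1+1/\delta$, because

$$
C(R-1)(R-1-\gamma)\ge(1+\delta)(R-1)\ge R>1+\gamma .
$$

Moreover, $D\ge(1-\varepsilon)(1-y)$ and $\varepsilon^2-x^2\le2\varepsilon^2(1-y)$. The right side of (17) is therefore at most

$$
\frac{2\,\mathrm e^{1+1/\delta}}{R(R-1)}\le\frac{8\,\mathrm e^{1+1/\delta}}{3R^2}\le\frac{8\mathrm e}{27}<1 .
$$

This proves Theorem 1. ∎

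## 5 Proof of Theorem 2

### 5.1 Many Users with Equal Targets

To prove part (a), we construct a solution of (7a) and (7b) in which one covariance has rank two. We then define the problem data by (7c). Provided all $\varepsilon_k^2$ and $\sigma_k^2$ are positive, Fact 2 and Proposition 2 show that this is the only optimal solution.

All targets equal $\gamma$, and $\theta=\gamma/(1+\gamma)$.

*Step 1: Parameters.* Fix $a_1\in(0,1-\theta)$. For large $n$, choose $a_2,\dots,a_n\in(0,1)$ with

$$
\sum_{i=1}^na_i=n\theta,\qquad a_i(1-a_i)\le\tfrac12a_1(1-\theta-a_1)\quad(i\ge2).\tag{18}
$$

Such a choice exists. Indeed, for small $\eta>0$ and $n\eta>1$, the sums of $n-1$ numbers from $(0,\eta)\cup(1-\eta,1)$ fill the interval $(0,n-1)$.

Let $\chi,\kappa\in(0,1)$ be small, let $L\ge0$ be an integer, and put

$$
d_1=\frac1{1-\theta-a_1},\qquad d_i=\frac1{1-a_i}\ \ (i\ge2),\qquad c=\frac{(1+\chi)d_1}{a_1},
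$$

$$
p=1+(1+\gamma)\chi,\qquad\Lambda=L\gamma\kappa^2,\qquad\xi=\frac{\theta d_1}{\gamma(1+\Lambda)}.
$$

We require $\gamma\kappa p\le1$.

*Step 2: The users.* Take an orthonormal basis $v_1,\dots,v_n,u,b_1,\dots,b_L$ of $\mathbb C^{n+1+L}$, and let $F$ be the unitary $n\times n$ Fourier matrix. There are three kinds of users.

- There are $n$ *source* users. Source $l$ has
$$
h_l=\sum_i\sqrt{a_id_i}\,F_{il}v_i,\qquad W_l=w_lw_l^H,\qquad w_l=\sum_i\sqrt{ca_i/d_i}\,F_{il}v_i .
$$
Its other variables are $\mu_l=1$, $\Xi_l=0$, a large $t_l$, and $e_l=Q_lh_l/t_l$.

- User $0$ has the rank-two covariance $W_0=p\,uu^H+\gamma\chi\,v_1v_1^H$, with
$$
h_0=u,\quad e_0=(p/\gamma)u,\quad\Xi_0=\xi v_1v_1^H,\quad\mu_0=\gamma(1+\Lambda),\quad t_0=1 .
$$

- There are $L$ *auxiliary* users. Auxiliary user $j$ has $W_j=\gamma\kappa p\,b_jb_j^H$, with
$$
h_j=b_j,\quad e_j=\kappa b_j,\quad\Xi_j=\kappa^2uu^H,\quad\mu_j=\gamma,\quad t_j=p .
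$$

*Step 3: Optimality.* The matrix $S$ is diagonal. Its entries are $d_i$ at $v_i$, $(1+\gamma)(1+\Lambda)$ at $u$, and $1+\gamma$ at $b_j$. This gives (7a) for user $0$ and the auxiliary users. For a source, (7a) follows from $h_l^HS^{-1}h_l=\sum_ia_i/n=\theta$ and $w_l=\sqrt c\,S^{-1}h_l$.

The sum of the source covariances is also diagonal. Its entry at $v_1$ is $1+\chi$, and its other entries are at most $1$ by (18). Hence $Q_0$ is diagonal, with entries $p/\gamma$ at $u$, $-1$ at $v_1$, and at least $-1$ elsewhere. For an auxiliary user, $Q_j$ is diagonal, with entries $\kappa p$ at $b_j$, $-p$ at $u$ and $v_1$, and at least $-1$ elsewhere. This gives (7b) for these users. For the sources, (7b) holds once $t_l$ is large.

The noise powers defined by (7c) are

$$
\sigma_l^2=\frac1n\Big(c\sum_ia_i(1-a_i)-\gamma\chi a_1d_1\Big),\qquad\sigma_0^2=\frac p\gamma-\xi,\qquad\sigma_j^2=p\kappa(1-\kappa).
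$$

They are positive when $\chi$ is small and $L$ is large. Every error vector is then nonzero, so the radii are positive too.

*Step 4: The ratios.* The presumed channels of the sources lie in $\operatorname{span}\{v_i\}$. As all $t_l\to\infty$, they tend to the linearly independent vectors $h_l$, while $\varepsilon_l\to0$. Hence $R_l\to\infty$. By orthogonality, the other ratios are

$$
R_j=\frac{1+\kappa}{\sqrt2\,\kappa},\qquad R_0=\frac{1+p/\gamma}{\sqrt{(p/\gamma)^2+\xi}} .
$$

Take $\chi$ and $\kappa$ small, then $L$ large, and finally the $t_l$ large. Then $R_0$ is arbitrarily close to $\gamma+1$, and all other ratios are arbitrarily large.

For the bound $\sqrt2$, take $L=0$. The particular value of $p$ was needed only for the auxiliary users, so any $p>\gamma\xi$ is now allowed. As $a_1\to0$ we have $\xi\to1$. Choosing $p/\gamma$ just above $\xi$ makes $R_0$ arbitrarily close to $\sqrt2$. ∎

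### 5.2 A Prescribed Number of Users

To prove part (b), we first build a noiseless system with degenerate ellipsoidal error sets. It has a nonzero general-rank solution, but no nonzero beamforming solution. We then perturb it into an instance of (1).

*Step 1: The noiseless system.* Let $n=m+1$, let $\gamma_2=\dots=\gamma_n=\gamma$, and take $\gamma_1\in(m,\gamma)$ close to $\gamma$. Then

$$
\sum_{j=1}^n\frac1{1+\gamma_j}<1,\qquad\text{that is,}\qquad\Theta:=\sum_{j=1}^n\theta_j>n-1.\tag{19}
$$

Define

$$
a=\frac{n-2}{\Theta-1}\in[0,1),\quad p_j=1-a\theta_j,\quad\tau_j=1-\frac1{\gamma_j},\quad c_j=\frac{p_j}{\gamma_j-1},\quad\varepsilon_j^2=c_j(1+c_j).
$$

With $P=\sum_jp_j$, we have $P=2-a$ and $\tau_j=P-p_j/\theta_j$. Also $0<\tau_1<\tau_j$ for $j\ge2$.

Let $b_1,\dots,b_n,f,g$ be an orthonormal basis of $\mathbb C^{n+2}$, and put $b=\sum_jb_j$. The channel of user $j\le n$ ranges over

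$$
\bar h_j+z_0b+z_1\zeta f+z_2\chi g,\qquad\bar h_j=b_j+c_jb,\qquad|z_0|^2+|z_1|^2+|z_2|^2\le\varepsilon_j^2,\tag{20}
$$

where $\zeta,\chi>0$ are chosen below. Two further users, labeled $\pm$, have exactly known channels $\bar h_\pm=b+f\pm g$. Their target is $1+2\nu$, where $0<\nu<1/\gamma_1$ and $1+2\nu\le\gamma$. The noiseless constraints are $h^HQ_ih\ge0$ for every user $i$ and each of its admissible channels $h$.

If the compression of $Q_j$ to $\operatorname{span}\{b_i\}$ equals $p_jb_jb_j^H/\theta_j-\sum_ip_ib_ib_i^H$, direct expansion gives

$$
(\bar h_j+z_0b)^HQ_j(\bar h_j+z_0b)=\tau_j(\varepsilon_j^2-|z_0|^2).\tag{21}
$$

*Step 2: A general-rank solution.* For small $X>0$, put $\beta=\sqrt{\nu(P+X)/2}$ and $\alpha=\beta(1+\nu)/\nu$. Set

$$
W_1=p_1b_1b_1^H+Xgg^H,\qquad W_j=p_jb_jb_j^H\ \ (2\le j\le n),\qquad W_\pm=(\alpha f\pm\beta g)(\alpha f\pm\beta g)^H .
$$

The constraints of the users $\pm$ hold with equality, because

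$$
\frac{(\alpha+\beta)^2}{1+2\nu}-(\alpha-\beta)^2=\frac{2\beta^2}\nu=P+X .
$$

For user $j\le n$ and the channel $h$ in (20),

$$
h^HQ_jh=\tau_j(\varepsilon_j^2-|z_0|^2)-2\alpha^2\zeta^2|z_1|^2-\chi^2B_j|z_2|^2,
$$

where $B_1=\nu P-(1/\gamma_1-\nu)X$ and $B_j=\nu P+(1+\nu)X$ for $j\ge2$.

Choose $\chi^2=\tau_1/B_1$. For small $X$ we have $B_1>0$ and $\chi^2B_j\le\tau_j$ for all $j$. Then choose $\zeta$ small enough that $2\alpha^2\zeta^2\le\tau_1$. All the noiseless constraints now hold. Since $\varepsilon_j<1+c_j$, every user receives positive signal power on its entire channel set. Finally, $B_1<\nu P$ gives

$$
\chi^2\nu P>\tau_1.\tag{22}
$$

*Step 3: The form of a beamforming solution.* Suppose that $W_i=w_iw_i^H$ satisfy the noiseless constraints. For $j\le n$ define

$$
G_j=(1+\gamma_j)b_jb_j^H-b_jb^H-bb_j^H+p_jbb^H .
$$

We claim that $\operatorname{Tr}(G_jQ_j)\ge0$. The numbers $c_j\pm\varepsilon_j$ are the roots of $\omega^2=c_j(1+2\omega)$. The number $-1/(1+\gamma_j)$ lies between them, because $p_j\ge1/(1+\gamma_j)$. Let $\omega$ be a random variable on the two roots with this mean. Then $\mathbb E\,\omega^2=p_j/(1+\gamma_j)$, and so

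$$
G_j=(1+\gamma_j)\,\mathbb E\big[(b_j+\omega b)(b_j+\omega b)^H\big].
$$

Both values of $b_j+\omega b$ are admissible channels, which proves the claim.

Put $G=\sum_jG_j$. Then

$$
G=\sum_i(1+\gamma_i)b_ib_i^H-a\,bb^H,\qquad
\theta_jG-G_j=\theta_j\sum_{i\ne j}(1+\gamma_i)b_ib_i^H-(b-b_j)(b-b_j)^H .
$$

By (19) and the Cauchy–Schwarz inequality, these matrices are positive semidefinite, with ranges $\operatorname{span}\{b_i\}$ and $\operatorname{span}\{b_i:i\ne j\}$, respectively. On the other hand,

$$
0\le\sum_{j\le n}\operatorname{Tr}(G_jQ_j)=-\sum_{j\le n}w_j^H\Big(G-\frac{G_j}{\theta_j}\Big)w_j-\sum_\pm w_\pm^HGw_\pm .
$$

Every term therefore vanishes. It follows that $w_\pm\in\operatorname{span}\{f,g\}$, that $w_j\in q_jb_j+\operatorname{span}\{f,g\}$ for some scalars $q_j$, and that

$$
0=\operatorname{Tr}(G_jQ_j)=P|q_j|^2-p_j\sum_i|q_i|^2.\tag{23}
$$

*Step 4: Every beamforming solution is zero.* Suppose first that all $q_j=0$. An error along $f$ gives $|f^Hw_j|^2\ge\theta_jf^HTf$. Summing over $j\le n$ and using $\Theta>1$ shows that $f^HTf=0$. The same argument applies to $g$, so all beams vanish.

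Otherwise, (23) allows us to rescale so that $|q_j|^2=p_j$, and (21) applies. For $y\in\{\zeta f,\chi g\}$ and $|z_0|^2+|z|^2=\varepsilon_j^2$, the constraint of user $j$ reads

$$
2\operatorname{Re}\big[z(\bar h_j+z_0b)^HQ_jy\big]+|z|^2(\tau_j+y^HQ_jy)\ge0 .
$$

Divide by $|z|$ and let $z\to0$, with the phases of $z$ and $z_0$ arbitrary. This gives $\bar h_j^HQ_jy=b^HQ_jy=0$. The same constraint then gives $\tau_j+y^HQ_jy\ge0$. Moreover,

$$
0=b_j^HQ_jy=q_jw_j^Hy/\gamma_j ,
$$

so $w_j=q_jb_j$ for all $j\le n$.

Write $w_\pm=\alpha_\pm f\pm\beta_\pm g$. The inequality $\tau_1+y^HQ_1y\ge0$ with $y=\chi g$ becomes

$$
\chi^2(|\beta_+|^2+|\beta_-|^2)\le\tau_1 .
$$

Adding the constraints of the users $\pm$ and applying Cauchy–Schwarz gives

$$
2P\le\sum_\pm\Big(\frac{|\alpha_\pm+\beta_\pm|^2}{1+2\nu}-|\alpha_\pm-\beta_\pm|^2\Big)\le\frac2\nu\big(|\beta_+|^2+|\beta_-|^2\big).
$$

The last two displays contradict (22).

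*Step 5: Passage to spherical errors.* For $\eta\ge0$, let

$$
A_\eta=(bb^H+\zeta^2ff^H+\chi^2gg^H+\eta I)^{1/2},
$$

and give each user $i$ the channel set $\{\bar h_i+\varepsilon_iA_\eta z:\|z\|\le1\}$. The system above is the case $\eta=\varepsilon_\pm=0$.

The conclusion of Step 4 persists under small changes of the targets, $\eta$ and $\varepsilon_\pm$. Otherwise, a sequence of solutions normalized by $\sum_i\|w_i\|^2=1$ would have a nonzero limit point solving the original system.

Lower all targets slightly, so that the solution of Step 2 satisfies its constraints with uniform positive slack. Then take $\eta,\varepsilon_\pm>0$ small enough to preserve positive slack. For unit noise powers, a large multiple of that solution is feasible, while no rank-one point is feasible. The substitution $h\mapsto A_\eta^{-1}h$, $W_i\mapsto A_\eta W_iA_\eta$ turns the channel sets into balls of radii $\varepsilon_i$. It preserves ranks and feasibility.

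*Step 6: The ratios.* Let $(y_i)$ be the basis dual to $(\bar h_i)$. After the substitution the dual basis is $(A_\eta y_i)$, so $R_i=1/(\varepsilon_i\|A_\eta y_i\|)$. In particular, $R_\pm\to\infty$ as $\varepsilon_\pm\to0$.

For $j\le n$, the equations defining $y_j$ give $g^Hy_j=0$ and $-f^Hy_j=b^Hy_j=1/(1+\sum_ic_i)$. Therefore

$$
\lim_{\eta\to0}R_j=\frac{1+\sum_ic_i}{\varepsilon_j\sqrt{1+\zeta^2}} .
$$

As $\gamma_1\to\gamma$, we have $c_j\to1/(m\gamma-1)$ and $\varepsilon_j\to\sqrt{m\gamma}/(m\gamma-1)$. Since $\zeta$ can be arbitrarily small, every $R_j$ can be made arbitrarily close to $(\gamma+1)\sqrt{m/\gamma}$. ∎

## 6 Conclusion

Single-stream beamforming is feasible and optimal for the robust rate-constrained problem whenever $\varepsilon_k\le\|\bar\Pi_k\bar h_k\|/(2^{r_k}+1)$ for every user, regardless of the number of users. The best threshold on $R_k$ that is independent of $K$ is $\gamma+1+o(1)$ as $\gamma\to\infty$. For $K\ge4$ and $\gamma>1$, the best threshold on $R_k^2$ is $\gamma(\min\{K,\gamma\}+O(1))$. It remains open whether the vanishing term in (5) is needed, and what the exact lower-order term in (6) is.

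## Appendix

### A. Proof of Fact 2

We use the $\mathcal S$-lemma [7]: if $\phi,\psi$ are real-valued quadratic functions and $\psi$ is negative somewhere, then $\phi\ge0$ on $\{\psi\le0\}$ if and only if $\phi+t\psi\ge0$ everywhere for some $t\ge0$. As in [2], the $k$th constraint of (1) is therefore equivalent to the existence of $t_k\ge0$ with

$$
M_k=\begin{bmatrix}Q_k+t_kI&-t_k\bar h_k\\-t_k\bar h_k^H&t_k(\|\bar h_k\|^2-\varepsilon_k^2)-\sigma_k^2\end{bmatrix}\succeq0 .
$$

The lower right entry forces $t_k>0$.

If the resulting SDP is feasible, it is strictly feasible. Indeed, replace each $(W_k,t_k)$ by $(2W_k,2t_k+\eta)$. The quadratic form of $M_k$ at $(h,z)$ becomes twice its old value plus

$$
\eta\|h-z\bar h_k\|^2+(\sigma_k^2-\eta\varepsilon_k^2)|z|^2,
$$

which is positive definite for small $\eta>0$. We may then add a small multiple of $I$ to each $W_k$. A strictly feasible SDP that is bounded below has an attained dual optimum and no duality gap [8].

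Fix a dual optimum, and denote the multiplier of $M_k$ by

$$
V_k=\begin{bmatrix}Y_k&y_k\\y_k^H&\mu_k\end{bmatrix}\succeq0 .
$$

At any primal optimum, dual feasibility and complementarity for $W_k$ give (7a). Since $t_k>0$, complementarity for $t_k$ gives

$$
\operatorname{Tr}Y_k-2\operatorname{Re}(\bar h_k^Hy_k)+\mu_k(\|\bar h_k\|^2-\varepsilon_k^2)=0.\tag{24}
$$

If $\mu_k=0$, then $y_k=0$, and $Y_k=0$ by (24). Then (7a) gives $W_k=0$, which is infeasible. So $\mu_k>0$, and we may put

$$
h_k=y_k/\mu_k,\qquad e_k=\bar h_k-h_k,\qquad\Xi_k=Y_k/\mu_k-h_kh_k^H\succeq0 .
$$

Equation (24) becomes the radius equation in (7c). Given this, $\operatorname{Tr}(M_kV_k)=0$ is the noise equation in (7c). Finally,

$$
\frac{V_k}{\mu_k}=\begin{bmatrix}h_k\\1\end{bmatrix}\begin{bmatrix}h_k\\1\end{bmatrix}^H+\begin{bmatrix}\Xi_k&0\\0&0\end{bmatrix},
$$

and $M_k\succeq0$ must annihilate both summands. This gives (7b).

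Conversely, assume (7). The function $h\mapsto h^HQ_kh+t_k(\|h-\bar h_k\|^2-\varepsilon_k^2)$ is convex and stationary at $h_k$. Its value there is

$$
h_k^HQ_kh_k-t_k\operatorname{Tr}\Xi_k=\operatorname{Tr}(Y_kQ_k)/\mu_k=\sigma_k^2 .
$$

Hence $M_k\succeq0$. The matrices $V_k$ above are dual feasible and complementary, so $\mathcal W$ is optimal. ∎

### B. Proof of Corollary 1

The first assertion follows from (3) and Theorem 2(a). For the upper bound in (5), use (4) with $\delta=1/(2\ln(\gamma/3))\le1$, for which $3\mathrm e^{1/(2\delta)}=\gamma$.

For the lower bound in (6), apply Theorem 2(b) with $m=\min\{K-3,\lceil\gamma\rceil-1\}\ge\max\{1,M-3\}$. This gives $R^\star(K,\gamma)^2\ge m(\gamma+1)^2/\gamma\ge m\gamma$.

For the upper bound, if $\gamma\le K$, Theorem 1 gives $R^\star(K,\gamma)^2\le(\gamma+2)^2\le\gamma(\gamma+8)$. If $K<\gamma$, Fact 1 gives $R^\star(K,\gamma)^2\le1+K+K\gamma\le\gamma(K+2)$. ∎

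### C. Proof of Proposition 1

We follow the argument for [6, Proposition 1]. The projector $\bar\Pi_k$ is independent of $\bar h_k$ and almost surely has rank $d=N-K+1$. Thus $U_k=\|\bar\Pi_k\bar h_k\|^2/\rho_k$ is a sum of $d$ independent exponential variables of mean one. The $k$th inequality in (3) fails exactly when $U_k<b_kd$. By the Chernoff bound, this event has probability at most $(b_k\mathrm e^{1-b_k})^d$. A union bound completes the proof. ∎
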